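\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed,booktabs}
\newcommand{\als}{\alpha_s}
\newcommand{\dd}{\mathrm{d}}
\allowdisplaybreaks

\title{All-order double logarithms in the decay width of the Higgs boson to massive bottom quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Most Higgs bosons decay into bottom quarks. The part of this width proportional to $y_b^2$ is known with full mass dependence up to next-to-next-to-leading order in QCD, where the first mass correction contains $\ln^4(m_H^2/m_b^2)$. We determine the leading logarithms of this correction at all orders in $\als$. Unitarity relates them to the squared bottom-loop amplitudes for the decay into any number of gluons, which we compute in the double-logarithmic approximation. For general $N_c$ the result is a sum of integrals over polytopes, and we evaluate it through $\mathcal O(\als^5)$. At large $N_c$ we sum the whole series in terms of Bessel functions. Applied to the top-bottom interference, the same rules reproduce the leading logarithm of a recent $\mathcal O(\als^4)$ calculation.
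\end{abstract}

\section{Introduction}

The coupling of the Higgs boson to bottom quarks accounts for more than half of its total width. The decay $H\to b\bar b$ has been observed at the LHC \cite{exp}, and future lepton colliders aim to measure its rate to a few per mille.

The theoretical prediction has a long history. The next-to-leading order (NLO) QCD correction was obtained in ref.~\cite{NLO}. For massless bottom quarks, the part proportional to $y_b^2$ is known to $\mathcal O(\als^4)$ \cite{massless}. Its mass dependence at next-to-next-to-leading order (NNLO) was found as an expansion \cite{HS} and then exactly by Wang, Wang and Zhang \cite{WWZ}. Terms involving the top Yukawa coupling have been calculated with massive bottom quarks at $\mathcal O(\als^3)$ \cite{WWW} and recently at $\mathcal O(\als^4)$ \cite{CCGN}. For the $y_b^2$ part, the complete mass dependence is still not available beyond NNLO \cite{CCGN}.

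Let $z=m_H^2/m_b^2$ and $L=\ln z$. The NNLO coefficient contains the term $-L^4/(12z)$. Ref.~\cite{WWZ} traced it to soft quarks and left its structure at higher orders as an open problem. Soft-quark logarithms have been resummed in the $H\gamma\gamma$ and $Hgg$ form factors \cite{KY,LP,NLL} and in the amplitudes with one more gluon \cite{MP,LPR}. An inclusive width requires more, because any number of real gluons can resolve the quark loop. Indeed, ref.~\cite{CCGN} found that the form factor does not predict the inclusive double logarithms of the top-bottom interference at $\mathcal O(\als^4)$. In the $y_b^2$ part there is a bottom loop on both sides of the cut, so helicity-dependent terms that cancel in the interference also contribute.

In this paper we determine the terms $\als^nL^{2n}/z$ of the $y_b^2$ width for every $n$. The results are the general formula (\ref{master}), its closed form (\ref{planar}) at large $N_c$, and the QCD coefficients (\ref{QCD}) through $\mathcal O(\als^5)$. The $\mathcal O(\als^3)$ coefficient is implicit in the exact NLO width of $H\to gg$ \cite{ggNLO}. To our knowledge, the higher coefficients and the resummed width are new. We do not obtain subleading logarithms, or a closed form at finite $N_c$.

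Section \ref{sec:frame} sets up the calculation. The amplitudes are derived in section \ref{sec:amp} and summed over final states in section \ref{sec:sum}. Sections \ref{sec:ana} and \ref{sec:num} contain the analytic and numerical results, and section \ref{sec:con} concludes.

\section{Calculation framework}
\label{sec:frame}

Following ref.~\cite{WWZ}, we include all final states that contain bottom quarks and write
\begin{equation}
\Gamma^{y_by_b}_{Hb\bar b}=\Gamma_{\rm LO}\Big[1+\sum_{n\ge1}\Big(\frac{\als}{\pi}\Big)^nX_n\Big],\qquad
\Gamma_{\rm LO}=\frac{N_c}{16\pi}\,\overline y_b^{\,2}\,m_H\Big(1-\frac4z\Big)^{3/2}.
\end{equation}
The couplings are renormalized in the $\overline{\rm MS}$ scheme at $\mu=m_H$, and $m_b$ is the pole mass. Let $\Gamma_{\rm light}$ be the $y_b^2$ width into states without bottom quarks. The optical theorem gives
\begin{equation}
\Gamma^{y_by_b}_{Hb\bar b}+\Gamma_{\rm light}=\frac{{\rm Im}\,\Sigma}{m_H},
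\end{equation}
where $\Sigma$ is the correlator of two Yukawa operators.

In the operator product expansion of $\Sigma$, the $\overline{\rm MS}$ coefficient functions contain no mass logarithms \cite{OPE}. Such logarithms come only from operator matrix elements, which start at dimension four. The $1/z$ term of $\Sigma$ therefore contains at most the single logarithms $\als^nL^n$ introduced by the pole mass. The double logarithms (DL) must cancel between the two widths, as is known at low orders \cite{cancel,CCGN}. Hence
\begin{equation}
\sum_n\Big(\frac{\als}{\pi}\Big)^nX_n\bigg|_{\rm DL}
=-\frac{\Gamma_{\rm light}}{\Gamma_{\rm LO}}
=-\Big(\frac{\als}{\pi}\Big)^2\frac{C_F}{16}\frac{L^4}{z}\,F(x),\qquad x=\frac{\als L^2}{\pi}.
\label{defF}
\end{equation}
The prefactor is fixed by the one-loop width of $H\to gg$, which is $G_F\als^2m_H^3L^4/(16\sqrt2\pi^3z^2)$ for $N_c=3$. Thus $F(0)=1$, and eq.~(\ref{defF}) reproduces the term $-L^4/(12z)$.

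We calculate $F$ with the usual rules of the double-logarithmic approximation.
\begin{enumerate}
\item Soft momenta are strongly ordered in energy and angle. A soft gluon couples to the total colour of the partons at smaller angles, and virtual eikonal gluons exponentiate \cite{DLA}.
\item The amplitude needs one chirality flip. It is supplied by the mass term of the softest quark propagator, which is put on shell \cite{KY,LP,MP}.
\item Further quark pairs arise from gluon splitting, which has no soft singularity and costs a logarithm. We drop them, together with the running of the couplings and imaginary parts of logarithms.
\end{enumerate}
Our derivation is diagrammatic and rests on these rules; it is not a proof of operator factorization. Section \ref{sec:checks} tests it against explicit multiloop results.

\section{Calculation of the bottom-loop amplitudes}
\label{sec:amp}

The two energetic gluons have momenta $p_1,p_2$ and equal helicities, which we take positive. For a soft momentum $k=\alpha_kp_1+\beta_kp_2+k_\perp$ we use the logarithmic plane \cite{Lund}
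\begin{equation}
\eta=-\ln\alpha,\qquad \xi=-\ln\beta,\qquad t=\eta+\xi,\qquad y=\tfrac12(\xi-\eta).
\end{equation}
We say that $k$ is harder than $k'$, written $k\succ k'$, if $\eta_k<\eta_{k'}$ and $\xi_k<\xi_{k'}$. Two momenta are unordered if neither is harder.

At lowest order, the quark along $p_1$ turns into a gluon by emitting a soft quark $l$, which the antiquark absorbs. This gives the factor
\begin{equation}
m_b\int\dd^4l\,\frac{\delta(l^2-m_b^2)\,[21]}{(2p_1\!\cdot l)(2p_2\!\cdot l)}\;\propto\;\frac{m_b}{\langle12\rangle}\int_{t_l<L}\dd\eta_l\,\dd\xi_l ,
\label{closure}
\end{equation}
which we call the \emph{closure} of the pair. The colour trace has two arcs between gluons 1 and 2. The \emph{hard line} passes through the Higgs vertex and the \emph{soft line} through $l$.

\subsection{One additional gluon}

We first rederive the result of refs.~\cite{MP,LPR} in a form that can be iterated. On the hard line, emissions before and after the conversion of the quark combine through
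\begin{equation}
\frac1{p_1\!\cdot(l+k)}\Big(\frac1{p_1\!\cdot l}+\frac1{p_1\!\cdot k}\Big)=\frac1{(p_1\!\cdot l)(p_1\!\cdot k)} .
\end{equation}
For every $l$ they give the eikonal factor
\begin{equation}
\mathcal S(k)=\frac{p_1\!\cdot\varepsilon}{p_1\!\cdot k}-\frac{p_2\!\cdot\varepsilon}{p_2\!\cdot k}.
\end{equation}

On the soft line, $k$ is emitted by gluon 1, by gluon 2, or by the soft quark before or after its on-shell propagator. When the quark carries $l+k$ before the emission, the numerator is $m_b[2|(2l\cdot\varepsilon+\slashed\varepsilon\slashed k)|1]$. Relative to eq.~(\ref{closure}), the spin-independent parts of the four terms add up to
\begin{equation}
\Big(\frac{p_1\!\cdot\varepsilon}{p_1\!\cdot k}-\frac{l\cdot\varepsilon}{l\cdot k}\Big)\frac{\beta_l}{\beta_l+\beta_k}
+\Big(\frac{l\cdot\varepsilon}{l\cdot k}-\frac{p_2\!\cdot\varepsilon}{p_2\!\cdot k}\Big)\frac{\alpha_l}{\alpha_l-\alpha_k}.
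\label{current}
\end{equation}
For $l\succ k$ this equals $\mathcal S(k)$. If $l$ and $k$ are unordered, one fraction is small. As seen from $k$, the momentum $l$ is then collinear to $p_1$ or $p_2$, and the surviving bracket is again $\mathcal S(k)$. For $k\succ l$ both terms are power suppressed. The soft line thus radiates normally, except in the rectangle of momenta harder than $l$.

The spin term is
\begin{equation}
-\frac{[2|\slashed\varepsilon\slashed k|1]}{[21]\;2l\cdot k}\;\frac{p_1\!\cdot l}{p_1\!\cdot(l+k)} .
\end{equation}
It is unsuppressed only for $p_i\cdot l\ll p_i\cdot k$, $i=1,2$. There it replaces the denominator $p_1\cdot l$ in eq.~(\ref{closure}) by $k\cdot l$, and so produces the closure of the pair $(k,p_2)$. Its numerator vanishes for negative helicity and equals $\sqrt2[2k][k1]$ for positive helicity. With $s_{ij}=2p_i\cdot p_j$, the coefficient of the new closure integral is
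\begin{equation}
-\frac{\sqrt2\,[2k][k1]\,s_{12}}{[21]\,s_{1k}s_{k2}}=-\frac{\sqrt2\,\langle12\rangle[2k]}{\langle1k\rangle\,s_{k2}}=\mathcal S(k).
\end{equation}
In this term the quark passes its flavour to the momentum $k$, which later becomes a gluon. We call such a gluon a \emph{quark relay}. The mirror term gives an \emph{antiquark relay}.

A virtual gluon cannot act as a relay. If its other end is on the side of $p_2$, the numerator vanishes because $[2|\slashed p_2=0$. If it is on the side of $p_1$, the gluon closes a vertex subgraph whose only large scale is $p_1\cdot l$. The double-logarithmic region of that subgraph is $\beta_k\ll\beta_l$, which is already contained in eq.~(\ref{current}).

\subsection{Any number of gluons}

After a relay, the flavour is again carried by two almost on-shell partons of positive helicity, so the same step can be repeated. Let $q$ and $\bar q$ be the current carriers. We write the next soft momentum as $k=\hat\alpha q+\hat\beta\bar q+k_\perp$ and define
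\begin{equation}
\eta_k=\eta_q-\ln\hat\alpha,\qquad \xi_k=\xi_{\bar q}-\ln\hat\beta ,
\end{equation}
with $\eta_q=\xi_{\bar q}=0$ for the original pair. Since $2q\cdot\bar q=m_H^2e^{-\eta_q-\xi_{\bar q}}$, the measure remains $\dd\eta\,\dd\xi$ and the mass cutoff remains $t<L$.

After a quark relay $q$, the new coordinates agree with the old ones for $y<y_q$. Points with $y>y_q$ now describe momenta collinear to $q$, which form the \emph{jet} of $q$. The inequalities are reversed for an antiquark relay. A gluon outside all these jets is \emph{primary}.

Take the relays in order of increasing $t$. Each must lie in the phase space $\eta>\eta_q$, $\xi>\xi_{\bar q}$ of the current pair. The condition $p_i\cdot l\ll p_i\cdot k$ found above also requires each emission from the quark to be softer than the preceding quark relay, and likewise for the antiquark. A \emph{chain} therefore consists of two sequences
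\begin{equation}
q_1\succ q_2\succ\dots\succ l,\qquad \bar q_1\succ\bar q_2\succ\dots\succ l .
\end{equation}

Next consider the radiation from the soft line. Between a quark relay $k$ and its parent, it is given by the first bracket of eq.~(\ref{current}) with $l$ replaced by $k$, and it fills the region $\xi>\xi_k$. The region $\eta>\eta_k$ is passed on to the new pair. Each step thus leaves empty the rectangle harder than $k$ in the phase space of the emitting pair, and the closure does the same for $l$. The union of these rectangles is
\begin{equation}
P=\{k\succ l\}\;\setminus\;\Big(\bigcup_i\{\eta<\eta_{q_i},\ \xi>\xi_{q_i}\}\;\cup\;\bigcup_j\{\eta>\eta_{\bar q_j},\ \xi<\xi_{\bar q_j}\}\Big).
\label{P}
\end{equation}
The conditions on a chain say exactly that $l$ is softer than every relay and that no relay lies in a removed quadrant. Equivalently, $P$ is bounded by two non-crossing staircases from the origin to $l$, with the relays at the inward-pointing corners.

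Finally we restore colour. The partons at smaller angles than the emitted gluon form a matrix $X$ inside the trace. Emission from the hard line acts as $\mathbf Q^cX=XT^c$, and emission from the soft line as $\mathbf D^cX=-T^cX$. Their sum $\mathbf T$ is the total colour charge, and
\begin{equation}
\mathbf Q^2=\mathbf D^2=C_F,\qquad \mathbf T\cdot\mathbf D=\tfrac12\mathbf T^2 .
\end{equation}
Here $\mathbf T^2$ equals $N_c$ on the traceless part of $X$ and zero on its trace. A real gluon of helicity $h$ is emitted with the factor
\begin{equation}
\mathcal S(k)\,(\mathbf T+O_h\mathbf D),\qquad O_h=\delta_{h+}\,c-\chi .
\label{emission}
\end{equation}
The symbol $\chi$ is the characteristic function of $P$. The symbol $c$ instructs us to insert the gluon into the chain, summing over its two possible \emph{roles} as a quark or antiquark relay. Virtual gluons see the same charges without the relay term, so they exponentiate with the density $-\frac{\als}{2\pi}(\mathbf T-\chi\mathbf D)^2$.

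\section{Real and virtual corrections}
\label{sec:sum}

Primes denote quantities in the conjugate amplitude. A real gluon has the measure $\frac{\als}{\pi}\dd\eta\,\dd\xi\cdot\frac12\sum_h$. Adding the product of two factors (\ref{emission}) to the two virtual densities gives
\begin{equation}
W=\frac{\als}{\pi}\Big[-\frac{C_F}{2}(\chi+\chi')+\frac{\mathbf T^2}{4}(c+c')+\frac{K}{2}\sum_hO_hO_h'\Big],\qquad K=\mathbf D\cdot\mathbf D' .
\label{W}
\end{equation}
Gluons that resolve neither loop have cancelled, and with them all infrared divergences. We obtain
\begin{equation}
\Phi(L)\equiv\frac{L^4}{4}F=\Big\langle\int_{t_l<L}\!\!\dd\eta_l\,\dd\xi_l\int_{t_{l'}<L}\!\!\dd\eta_{l'}\,\dd\xi_{l'}\;\mathcal P\exp\int\dd\eta\,\dd\xi\,W\Big\rangle_{\rm col}.
\label{master}
\end{equation}
The integral in the exponent covers the primary plane and the jets of the relays, and $\mathcal P$ orders the colour operators by angle. The brackets denote the colour sum, normalized to one at lowest order and averaged over the two relative orientations of the quark loops.

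Each term of eq.~(\ref{master}) is a colour factor times the volume of a polytope. We call a gluon \emph{single} if it carries one of the first two terms of $W$, which act on one loop. We call it \emph{shared} if it carries the last term. The sum over chains is then performed as follows.
\begin{enumerate}
\item All gluons acting on a loop lie in $P$ or at its corners. The integral over $l$ gives $\tau^2/2$, where $\tau=L-\max\eta-\max\xi>0$.
\item A role is allowed for a gluon $k$ unless another gluon lies in the corresponding quadrant of eq.~(\ref{P}), or the role would move a shared gluon into the jet of $k$ from outside. These conditions are independent for different $k$. If $n$ roles are allowed, we set $\chi=1$ and $c=n$.
\item A gluon with shared gluons in its jet must be a relay in both loops.
\end{enumerate}
We use the abbreviations
\begin{equation}
a=\frac{C_F\als}{2\pi},\qquad \lambda=\frac{N_c\als}{4\pi},\qquad e=\lambda-a .
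\end{equation}
The sum over single gluons on one loop will be denoted by $M(L)$. In it each chain has the weight $\lambda^{r}\exp(-a|P|)$, where $r$ is the number of relays and $|P|$ is the area.

\section{Analytic results}
\label{sec:ana}

\subsection{Full result at large $N_c$}

We sum over regions $P$ row by row, as in the enumeration of polyominoes \cite{Temperley}. Consider a row of $P$ at fixed $\xi$ with width $w$. Let $\varphi(w)$ be the sum over all continuations, weighted with $e^{-\omega\Delta t}$, where $\Delta t$ is measured from the end of the row with larger $\eta$ to $l$. As $\xi$ increases, the chain either closes, narrows at a quark relay, or widens at an antiquark relay. Therefore
\begin{equation}
(\omega+aw)\,\varphi(w)=1+\lambda\int_0^w\dd w'\,\varphi(w')+\lambda\int_w^\infty\dd w'\,e^{-\omega(w'-w)}\varphi(w').
\label{row}
\end{equation}
The solution is unique as a power series in the couplings. Substitution verifies the two cases that we need:
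\begin{align}
a=\lambda:&\qquad \varphi=\frac{\omega}{\omega^2-\lambda},\label{phi1}\\
a=0:&\qquad \varphi=\frac{\nu}{\lambda}\,e^{\nu w},\qquad \nu=\tfrac12\big(\omega-\sqrt{\omega^2-4\lambda}\big).\label{phi0}
\end{align}

The first row has an arbitrary width, with weight $e^{-\omega w}$, and the condition $t_l<L$ gives a factor $1/\omega$ in the Laplace transform. At large $N_c$ we have $a=\lambda$, so
\begin{equation}
M(L)=\frac{\cosh\sqrt\lambda L-1}{\lambda}.
\end{equation}
From eq.~(\ref{phi0}), regions with no area factor and with tip at $t$ have a density $\zeta(t)$ whose transform is $\nu^2/\lambda^2$. Thus
\begin{equation}
\zeta(t)=\frac{2I_2(2\sqrt\lambda\,t)}{\lambda t},
\end{equation}
where $I_n$ is the modified Bessel function.

For opposite orientations, $K$ is subleading in $N_c$ (appendix \ref{app:col}) and the two loops give $M^2$. For equal orientations $K=N_c/2$, and eq.~(\ref{W}) becomes
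\begin{equation}
W=-\lambda(\chi+\chi'-2\chi\chi')+\lambda c(1-\chi')+\lambda c'(1-\chi)+\lambda cc' .
\end{equation}
Only the area covered by exactly one of $P$ and $P'$ is suppressed. Every relay has weight $\lambda$, whether it belongs to one chain or to both. A relay of one chain cannot lie inside the region of the other.

Follow the staircases with increasing $t$. They alternate between outward and inward steps, and an inward step ends at a relay or at the closure. On each side, the staircases of $P$ and $P'$ coincide until one of them turns inward alone. It is then inside the other region and cannot meet a relay while the overlap lasts. Hence $P\cap P'$ is itself bounded by two staircases, with the common relays as corners. It has no area factor, so its tip $p$ has the density $\zeta(t_p)$.

Once the overlap has ended, the remainders are independent. They cannot meet again, because a staircase can turn outward only into the jet of a relay. If that relay is $p$ itself, the chains continue on opposite sides of it in the colour trace, where $K$ is subleading. With $\tau=L-t_p$ there are three cases, each with two assignments of the chains.
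\begin{enumerate}
\item[(i)] The two last steps of $P\cap P'$ belong to different chains, and both continue through $p$. Each remainder starts from a row or column of given width and has the transform $\varphi/\omega$. By eq.~(\ref{phi1}) the weight is $\sinh^2(\sqrt\lambda\tau)/\lambda$.
\item[(ii)] Both steps belong to one chain, which closes at $p$. The antiquark staircase of the other chain runs beyond $\eta_p$ over the length $v$ of the last step. Its initial overshoot and its relays give
\begin{equation}
\frac1{\omega+\lambda v}\,\exp\int_0^v\frac{\lambda\,\dd v'}{\omega+\lambda v'}=\frac1\omega ,
\end{equation}
independently of $v$. The rest gives $\varphi/\omega$, so the weight is $M(\tau)$.
\item[(iii)] The steps belong to different chains, and $p$ is a quark relay of one and an antiquark relay of the other. Both remainders are as in (ii), and the weight is $\lambda M(\tau)^2$.
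\end{enumerate}
Adding the three cases, the equal orientations contribute
\begin{equation}
S(L)=\frac2\lambda\int_0^L\dd t\,\zeta(t)\Big[\cosh2\sqrt\lambda(L-t)-\cosh\sqrt\lambda(L-t)\Big].
\end{equation}
With $\omega=\sqrt\lambda\,(u+1/u)$ and $|u|<1$, its Laplace transform is
\begin{equation}
\frac{6\,\omega\,\nu^2}{\lambda^2(\omega^2-\lambda)(\omega^2-4\lambda)}=\frac6{\lambda^2}\,\frac{u^4+u^6}{1-u^6}\,\frac1{\sqrt{\omega^2-4\lambda}} .
\label{Stilde}
\end{equation}
The function $u^n/\sqrt{\omega^2-4\lambda}$ is the transform of $I_n(2\sqrt\lambda L)$. Since $\Phi=(S+M^2)/2$, we arrive at
\begin{equation}
\boxed{\;F\big|_{N_c\to\infty}=\frac2{\rho^4}\Big\{(\cosh\rho-1)^2+6\sum_{j=0}^\infty\big[I_{6j+4}(2\rho)+I_{6j+6}(2\rho)\big]\Big\}\;}
\label{planar}
\end{equation}
with $\rho^2=N_c\als L^2/(4\pi)$. The expansion is
\begin{equation}
F\big|_{N_c\to\infty}=1+\frac{\rho^2}5+\frac{19\rho^4}{1120}+\frac{251\rho^6}{302400}+\frac{1069\rho^8}{39916800}+\dots
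\label{planarexp}
\end{equation}

For large $\rho$, the pole of eq.~(\ref{Stilde}) at $\omega=2\sqrt\lambda$ and the term $M^2$ give $F\to\frac52\,e^{2\rho}/\rho^4$. At fixed coupling, this correction to the width therefore scales as $z^{-1+\sqrt{N_c\als/\pi}}$. The squared form factor of ref.~\cite{LP} would instead grow as $e^{\rho^2/2}$, up to powers of $\rho$.

\subsection{Expansion with full colour dependence}

Eq.~(\ref{master}) is evaluated to third order in appendix \ref{app:exp}. The result is
\begin{align}
F(x)={}&1+\Big(6N_c+\frac5{N_c}\Big)\frac{x}{120}
+\Big(171N_c^2+296+\frac{236}{N_c^2}\Big)\frac{x^2}{161280}\nonumber\\
&+\Big(753N_c^3+1865N_c+\frac{3040}{N_c}+\frac{2562}{N_c^3}\Big)\frac{x^3}{58060800}+\mathcal O(x^4).
\label{Fexp}
\end{align}
Its leading-colour terms agree with eq.~(\ref{planarexp}), which was obtained by a different summation. For $N_c=3$, eq.~(\ref{defF}) gives the highest logarithms at order $1/z$:
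\begin{equation}
\boxed{\;X_3\big|_{\rm DL}=-\frac{59}{4320}\frac{L^6}{z},\quad
X_4\big|_{\rm DL}=-\frac{2393}{2488320}\frac{L^8}{z},\quad
X_5\big|_{\rm DL}=-\frac{60827}{1567641600}\frac{L^{10}}{z}\;}
\label{QCD}
\end{equation}

\subsection{Comparison with earlier calculations}
\label{sec:checks}

With one real gluon, the sum over orientations replaces $\mathbf D$ by $\mathbf T/2$. After the eikonal and Sudakov factors of a pointlike vertex are removed, section \ref{sec:amp} gives
\begin{equation}
R_h=\int e^{\gamma\eta_l\xi_l}-\frac12\int_{k\succ l}e^{\gamma\eta_l\xi_l}
+\frac{\delta_{h+}}2\int_{k\succ l}\Big[e^{\gamma[\eta_l\xi_l-\eta_k(\xi_l-\xi_k)]}+(\eta\leftrightarrow\xi)\Big].
\end{equation}
Here $\gamma=(C_A-C_F)\als/(2\pi)$ and all integrals run over $t_l<L$. The first term is the form factor of ref.~\cite{LP}. Up to a factor of two and the helicity conventions, the three terms are eqs.~(3.15)--(3.17) of ref.~\cite{LPR}. Those expressions agree with the two-loop amplitudes of ref.~\cite{MTW}.

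At $\gamma=0$ we have $R_\pm=L^2/2\pm(L-t_k)^2/4$. The square of the helicity-odd term integrates to $C_Ax/120$, and the form factor adds $(C_A-C_F)x/12$. Their sum is the first correction in eq.~(\ref{Fexp}).

The top-bottom interference tests the rules with two relays. Its conjugate amplitude is pointlike, so $\chi'=c'=0$ and only $M$ remains. With $a_s=\als/(4\pi)$, eq.~(\ref{gn}) below gives
\begin{equation}
\frac{2M}{L^2}=1+\frac{C_A-C_F}6\,a_sL^2+\Big(\frac{C_A^2}{72}-\frac{C_AC_F}{30}+\frac{C_F^2}{45}\Big)a_s^2L^4+\dots
\end{equation}
This agrees with eqs.~(3.2) and (3.3) of ref.~\cite{CCGN}, which come from a complete four-loop calculation. The agreement includes the two non-abelian coefficients that differ from the form factor, and the absence of light-quark terms.

\section{Numerical results}
\label{sec:num}

We take $m_H=125.09$~GeV and $m_b=5.07$~GeV as in ref.~\cite{WWZ}, and $\als(m_H)=0.113$. Then $L=6.41$ and $x=1.48$. Substitution into eqs.~(\ref{defF}) and (\ref{Fexp}) gives table \ref{tab}.

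\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
order & $\als^2$ & $\als^3$ & $\als^4$ & $\als^5$\\
\midrule
term in $F$ & $1$ & $0.242$ & $0.025$ & $0.0015$\\
$10^4\,\Delta\Gamma/\Gamma_{\rm LO}$ & $-2.99$ & $-0.73$ & $-0.076$ & $-0.005$\\
\bottomrule
\end{tabular}
\caption{The leading double logarithms of the $y_b^2$ width for $N_c=3$.}
\label{tab}
\end{table}

The higher orders increase the NNLO double logarithm by $27\%$, compared with $24\%$ from eq.~(\ref{planar}) at $N_c=3$. The $\mathcal O(\als^6)$ term of eq.~(\ref{planar}) changes $F$ by $4\times10^{-5}$. The whole series amounts to $-3.8\times10^{-4}\,\Gamma_{\rm LO}$, below the precision expected at lepton colliders.

These numbers describe only the leading logarithms. At the physical mass, lower powers of $L$ in the NNLO coefficient are numerically larger than the $L^4$ term \cite{WWZ}, so the table is not an estimate of the full mass correction.

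\section{Conclusion}
\label{sec:con}

We have determined the leading mass-suppressed logarithms of the $y_b^2$ width of $H\to b\bar b$ at all orders. They are the negative of those in the decay to gluons through a bottom loop. In that decay the quark flavour can pass through a sequence of soft real gluons before the loop closes, and the sum over two such sequences gives the inclusive rate. At large $N_c$ the sum is a series of Bessel functions, and for general $N_c$ we have evaluated it through $\mathcal O(\als^5)$. The coefficients in eq.~(\ref{QCD}) can be tested by future fixed-order calculations with massive quarks. The next tower of logarithms will require the running coupling, hard collinear emission and the splitting $g\to b\bar b$.

\appendix

\section{Colour factors}
\label{app:col}

In the appendices we set $\als/\pi=1$, so that $\lambda=N_c/4$ and $e=1/(4N_c)$.

For equal orientations, $K$ has the eigenvalues $C_F$ and $-1/(2N_c)$, with multiplicities $1$ and $N_c^2-1$. For opposite orientations they are $(1\pm N_c)/(2N_c)$, with multiplicities $N_c(N_c\mp1)/2$. The two energetic gluons supply two more powers of $K$. Hence $n$ shared gluons with the same colour ordering in both loops give
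\begin{equation}
\kappa_n=\frac2{N_c^2-1}\sum K^{n+2},
\end{equation}
where the sum runs over all these eigenvalues with multiplicity. Explicitly,
\begin{equation}
\kappa_1=\lambda,\qquad \kappa_2=\frac{N_c^4-2N_c^2+6}{8N_c^2},\qquad \kappa_3=\frac{N_c^4-4N_c^2+10}{16N_c}.
\end{equation}
At large $N_c$ the equal orientation gives $(N_c/2)^n$, and the opposite one is suppressed by $1/N_c^2$.

Two further rules are needed. First, the part of $\kappa_2$ with a colour singlet between two primary gluons is $\kappa_s=(N_c^2-1)/(4N_c^2)$. A single relay attached there carries $\mathbf T^2$, which replaces $\kappa_2$ by $\kappa_2-\kappa_s$.

Second, suppose that a relay has $r\le2$ shared gluons in its jet and that both of its roles are allowed. The two roles give opposite colour orderings inside the jet. Their sum in the conjugate amplitude gives the factor $2\kappa_r$ for the octet component. The singlet component cancels in this sum for $r=1$, and in the orientation average for $r=2$.

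\section{Expansion coefficients}
\label{app:exp}

Write $\Phi=\sum_n\Phi_nL^{2n+4}/(2n+4)!$ and $s_m=\tau^m/m!$, where $\tau$ now refers to the shared gluons. The integrands are homogeneous. We may therefore compute $\Phi_n$ by summing over the relative orderings of the shared gluons in $\eta$ and $\xi$, and averaging over $\tau$ and all consecutive spacings as independent variables with density $\exp(-u)$. In particular $\langle s_ms_n\rangle=\binom{m+n}{m}$.

A single gluon with $n=0,1,2$ roles has the weight $-a$, $e$, $g_1\equiv\lambda+e$, respectively. A shared gluon has the weight $\delta_{h+}n-1$ on each loop. The helicity average of its square is $\frac12$ for $n=1$ and $1$ otherwise. Its average against the weight with two roles is $n/2$.

\paragraph{No shared gluon.}
Each ordering of $n$ single gluons has the same volume, so $M=\sum_ng_nL^{2n+2}/(2n+2)!$ with $g_0=1$ and
\begin{equation}
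g_1=\lambda+e,\qquad g_2=g_1^2+e^2,\qquad g_3=g_1^3+2g_1e^2+2e^3-ae^2 .
\label{gn}
\end{equation}
List the $\xi$ ranks in order of increasing $\eta$. The four terms of $g_3$ then come from $123$; from $132$ and $213$; from $231$ and $312$; and from $321$. The square $M^2$ contributes $6$, $30g_1$, $70g_1^2+56g_2$ and $420g_1g_2+90g_3$ to $\Phi_0,\dots,\Phi_3$.

\paragraph{One shared gluon.}
Let it be at $(\eta,\xi)$. A single gluon can be harder (H), softer (S), or in one of the two unordered strips (U, V). The amplitude with at most one single gluon is
\begin{equation}
(2\delta_{h+}-1)\big(s_2+e\eta\xi\,s_2+g_1s_4\big)-\delta_{h-}\,e(\eta+\xi)s_3 .
\label{r1}
\end{equation}
This gives $6\lambda$ in $\Phi_1$ and $\lambda(30\lambda+62e)$ in $\Phi_2$. The square of its first-order part gives $\lambda(70\lambda^2+240\lambda e+294e^2)$ in $\Phi_3$.

Two single gluons on the same loop give the following weights, averaged over $\eta$ and $\xi$:
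\begin{center}
\begin{tabular}{lcc}
\toprule
regions & weight & roles $n$ of the shared gluon\\
\midrule
HH & $(2e^2-\frac12e\lambda)s_2$ & 2\\
HS & $eg_1s_4$ & 2\\
SS & $g_2s_6$ & 2\\
HU, HV (each) & $(2e^2-\frac12e\lambda)s_3$ & 1\\
UU, VV (each) & $(e^2-ae)s_4$ & 1\\
US, VS (each) & $(eg_1+e^2)s_5$ & 1\\
UV & $e^2s_4$ & 0\\
\bottomrule
\end{tabular}
\end{center}
The terms $-\frac12e\lambda$ arise from unordered pairs, in which one gluon loses its only role with probability $\frac12$. Summing $\lambda n\langle s_2\times\text{weight}\rangle$ gives $\lambda(56\lambda^2+138\lambda e+350e^2)$. The total in $\Phi_3$ is thus $\lambda(126\lambda^2+378\lambda e+644e^2)$.

\paragraph{Two shared gluons.}
There are three configurations: (A) both primary and unordered; (B) both primary with $k_1\succ k_2$; (C) $k_2$ in the jet of $k_1$. Their colour factors are $\kappa_2$, $\kappa_2$ and $2\lambda^2$. At lowest order their weights are $\frac14\cdot6$, $\frac12\cdot6$ and $\frac12\cdot6$. With one single gluon on either loop, they become
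\begin{align}
\text{A}:&\quad \tfrac12\big\langle s_2\big[(4e-\tfrac52\lambda)s_2+4es_3+g_1s_4\big]\big\rangle=\tfrac{79}2e,\nonumber\\
\text{B}:&\quad \tfrac12\big\langle s_2\big[2(4e-\tfrac34\lambda)s_2+4es_3+2g_1s_4\big]\big\rangle=\tfrac{21}2\lambda+59e,\\
\text{C}:&\quad \tfrac12\big\langle s_2\big[2\cdot\tfrac52es_2+3es_3+2g_1s_4\big]\big\rangle=15\lambda+45e .\nonumber
\end{align}
The three terms in each line are the regions H, U+V and S of the point $(\max\eta,\max\xi)$. The rectangle H has mean area 4, and the strips have total mean width 4. In B and C, the factors 2 count the roles of $k_2$.

In A, the single gluon has no role in the part of H between the two rapidities. The two remaining parts each have mean area $\int_0^\infty\dd v\,(1+v)\exp(-2v)=\frac34$, which leaves $\frac52$. In B, take $y_2<y_1$. There is no role for $y_2<y<y_1$ and $\xi<\xi_1$, a region whose mean area is the same integral. In C, the quadrant removed by $k_1$ takes mean area $\frac32$ from H and mean width 1 from the strips.

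It remains to count the single relays attached between the two rapidities in A and B. Suppose such a relay lowers $\tau$ by $w$, and note that $\int\dd w\,\langle s_2(\tau)s_2(\tau-w)\rangle=\langle s_2s_3\rangle=10$.
\begin{itemize}
\item In A, each role has an allowed segment of mean length $\exp(-w)$ in a strip and $1-\exp(-w)$ in S.
\item In B, the lengths are $\exp(-w)$ in one strip and $\frac12[1-\exp(-w)]$ for each role in S, with one role left for $k_2$. There is also a part of H with mean area $\frac12$, where $k_2$ keeps two roles.
\end{itemize}
The total is $\frac12(2\cdot10)+\frac12(10+2\cdot\frac12\cdot6)=18$, which gives $-18\lambda\kappa_s$ in $\Phi_3$.

\paragraph{Three shared gluons.}
Every configuration has the factor $\langle s_2^2\rangle=6$. Each gluon with exactly one role, and each gluon with others in its jet, gives a factor $\frac12$. The rapidity orderings follow from three probabilities. One spacing exceeds another with probability $\frac12$, and exceeds the sum of two with probability $\frac14$. For $k_1\succ k_2\succ k_3$, the gluons $k_2$ and $k_3$ lie on the same side of $y_1$ with probability $\frac34$.
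\begin{enumerate}
\item All three are primary. The orderings $123$, $132$, $213$, $231$, $312$, $321$ give $\frac5{16},\frac3{16},\frac38,\frac3{16},\frac3{16},\frac14$. The contribution is $9\kappa_3$.
\item A gluon $k_2$ is in the jet of $k_1$, and $k_3$ is primary and not harder than $k_1$. Only one role of $k_1$ is allowed. The two totally ordered cases give $\frac18\cdot\frac12$ each. The case with $k_2,k_3$ unordered and both softer than $k_1$ gives $\frac12\cdot\frac14$. If $k_3$ is unordered with $k_1$, we get $\frac14\cdot\frac12$ for $k_3\succ k_2$ and $\frac12\cdot\frac14$ otherwise. The sum is $\frac12$. With the factor for $k_1$ and the mirror configuration, the contribution is $3\kappa_3$.
\item The same configuration with $k_3\succ k_1$ gives $\frac14\cdot6\cdot2\lambda\kappa_2$.
\item Two gluons in the jet of $k_1$ give $\frac12(\frac34\cdot\frac12+\frac12\cdot\frac14)\cdot6\cdot2\lambda\kappa_2$.
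\item Nested jets give $\frac14\cdot6\cdot4\lambda^3$.
\end{enumerate}

Collecting all terms,
\begin{align}
\Phi_1={}&30g_1+6\lambda,\nonumber\\
\Phi_2={}&70g_1^2+56g_2+\lambda(30\lambda+62e)+\tfrac92\kappa_2+6\lambda^2,\nonumber\\
\Phi_3={}&420g_1g_2+90g_3+\lambda(126\lambda^2+378\lambda e+644e^2)+\kappa_2\big(\tfrac{21}2\lambda+\tfrac{197}2e\big)\nonumber\\
&-18\lambda\kappa_s+2\lambda^2(15\lambda+45e)+12\kappa_3+6\lambda\kappa_2+6\lambda^3 .
\end{align}
Inserting the colour factors into $F=\sum_n4\Phi_nx^n/(2n+4)!$ gives eq.~(\ref{Fexp}).

\end{document}
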